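\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\blank}{\diamond}
\newcommand{\isdef}{\coloneqq}
\DeclareMathOperator{\majority}{majority}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title{A short proof of the existence of quasicrystalline Gibbs states\\
in a 4-dimensional lattice-gas model}
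\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mi\k{e}kisz and Taati introduced a finite-range lattice gas on $\ZZ^4$ in which stacked Ammann tilings are stable at low temperatures: each has a nearby Gibbs state whose disagreements with it form finite islands in a single sea. We give a short, self-contained proof of their theorem. The main step is a half-page induction on the number of sites of an island. It shows that any two of these sites lie in a connected set in which a fixed fraction of the sites carry excess energy. One union bound then gives both the closeness to the tiling and an exponential bound on the diameter of the islands. The proof keeps Toom's three linear forms, but uses neither his stability theorem, nor the graph constructions and multi-scale arguments by which that theorem is usually proved.
\end{abstract}

\section{Introduction}

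Since the discovery of quasicrystals~\cite{SBGC1984}, statistical mechanics has had to explain how short-range forces can maintain non-periodic order against thermal fluctuations. At zero temperature, aperiodic tile sets provide an answer: if every violation of a matching rule costs energy, then the configurations of zero energy are non-periodic~\cite{Radin1985}. At positive temperature, violations occur with positive density, and one is led to ask:
\begin{quote}
\emph{Can finite-range interactions keep a Gibbs state close to a non-periodic tiling, with deviations confined to finite islands?}
\end{quote}

Van~Enter, Mi\k{e}kisz and Zahradn\'{\i}k~\cite{EMZ1998} obtained non-periodic Gibbs states in three dimensions with exponentially decaying interactions. Mi\k{e}kisz and Taati~\cite{MT2025} answered the above question affirmatively in four dimensions. Their model describes the space-time diagrams of a cellular automaton (CA), obtained from Ammann's tiles by the constructions of Kari~\cite{Kari1992} and of G\'acs and Reif~\cite{GR1988}. To prove stability, they pass to a probabilistic CA, couple it with a monotone binary CA, and apply Toom's stability theorem~\cite{Toom1980}. For the ``sea-island'' picture, they sketch an extension of the multi-scale argument of~\cite{GR1988}, which decomposes the noise into sparse layers and controls their effect by shrinking polyhedra.

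Let us recall the other available routes. Bramson and Gray~\cite{BG1991} gave another multi-scale proof of Toom's theorem. Toom's own proof is a Peierls argument. It was simplified for the G\'acs--Reif automaton by Berman and Simon~\cite{BS1988} and then by G\'acs~\cite{Gacs2021}, whose version is the simplest we know of and the closest to the present paper. It groups simultaneous deviations into clusters, connects the clusters by ``cause graphs'', and builds an ``explanation tree'' for one deviating site by repeated refinement, using a spanning lemma at each step. See~\cite{SST2022} for a reformulation of Toom's argument in terms of contours, and~\cite{Ponarovsky2026} for a recent use of explanation trees. A bound for one site does not by itself give the sea-island picture. For two-dimensional automata, Ponselet~\cite{Ponselet2013} extended Toom's graphs to bound the probability that a given connected block of cells deviates.

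In this paper, we prove the main theorem of~\cite{MT2025}, for the same model, from three elementary ingredients:
\begin{enumerate}[label={\arabic*)}]
\item A change of variables that makes the violations of the local rule independent. This is a finite-volume form of an observation of Domany and Kinzel~\cite{DK1984} and Goldstein et al.~\cite{GKLM1989}.
\item An inequality for triples of sites in an island, proved by induction on the size of the island.
\item A parity argument that produces the sea, of the kind used by Tim\'ar~\cite{Timar2013}.
\end{enumerate}
All three are proved in full, and only the basic properties of Ammann's tiles are quoted. The simplification lies in the second ingredient. The linear forms, the span of a triple, and the plan of counting connected sets rich in errors are Toom's, and we take them from~\cite{Gacs2021}. Our contribution is the induction on the space-time islands themselves. It replaces the construction of explanation trees, and it controls whole islands at no extra cost.

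Section~\ref{sec:informal} outlines the idea. Section~\ref{sec:ingredients} defines the model and presents the ingredients, and Section~\ref{sec:peierls} derives a Peierls bound. The main theorem is stated and proved in Section~\ref{sec:main}.

\section{Informal description}
\label{sec:informal}

Think of the fourth coordinate as time. A local rule predicts the particle at each site from six particles at the previous time. A site where the prediction fails is an \emph{error}, and the energy is the number of errors. Errors should be distinguished from \emph{disagreements} with a given ground-state configuration, which can be far more numerous: a row of $n$ errors can produce an island with of the order of $n^3$ disagreements. A union bound over whole islands therefore fails. We look instead, inside each island, for a thin connected set in which errors are frequent.

The rule takes majorities, so every disagreement that is not an error has two ``parents'', which are adjacent disagreements at the previous time. It follows that an island can be assembled from single errors by two operations: \emph{merging} two disjoint pieces that touch, and \emph{growing} a piece by one site whose parents it already contains.

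We mark three sites and undo these operations, keeping track of a linear function of the marks, called their span. Undoing a growth at a marked site moves the mark to a parent, and increases the span. Undoing a merger that separates the marks produces two marked triples, and changes the total span by a bounded amount. In the end, each triple sits on a single error and has span zero. So, if the initial span is non-negative, the number of moves is at most a constant times the number of errors reached. The sites visited by the marks form the thin set we want. Lemma~\ref{lem:key} records this bookkeeping in one inequality.

\section{Ingredients of the proof}
\label{sec:ingredients}

\subsection{The model of Mi\k{e}kisz and Taati}

Let $\Sigma$ be Ammann's set of $16$ Wang tiles. We use two known facts about it~\cite{GS1987,AGS1992}. First, a tile is determined by the colors of its left and top edges. Second, valid tilings $\tau\colon\ZZ^2\to\Sigma$ exist, and none is invariant under a non-zero translation. Let $\overline{\Sigma}\isdef\Sigma\cup\{\blank\}$. For $s,s'\in\overline{\Sigma}$, let $f(s,s')$ be the tile that fits with $s$ on its left and $s'$ above it, if $s,s'$ are tiles and such a tile exists, and let $f(s,s')\isdef\blank$ otherwise.

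A configuration is an element $x\in\overline{\Sigma}^{\ZZ^4}$. We write sites as $v=(a,b,k,t)$ and call $t$ the \emph{time} of~$v$. Set
\begin{align*}
N_j &\isdef \{(0,0,j,-1),\,(1,0,j,-1),\,(0,1,j,-1)\} \qquad (j=0,1)\;,\\
g_v(x) &\isdef f\big(\majority(x_{v+N_0}),\,\majority(x_{v+N_1})\big)\;,
\end{align*}
with any fixed convention for the majority of three distinct symbols. The set of \emph{errors} of $x$ is
\[
E(x)\isdef\{v\in\ZZ^4: x_v\neq g_v(x)\}\;.
\]
The interaction of~\cite{MT2025} assigns energy $1$ to each error. For finite $V\subseteq\ZZ^4$, let $V^+$ be the finite set of sites $v$ for which $\{v\}\cup(v+N_0)\cup(v+N_1)$ meets~$V$. A probability measure is a \emph{Gibbs state} at inverse temperature $\beta$ if, for every finite $V$, the conditional distribution of $x_V$ given the rest of $x$ is proportional to $\exp(-\beta\abs{E(x)\cap V^+})$.

A \emph{standard ground-state configuration} is a configuration $z$ that has no errors and does not depend on the coordinates $a$ and~$b$. The one corresponding to an Ammann tiling $\tau$ is
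\begin{equation}
\label{eq:stacked}
z_{a,b,k,t}\isdef\tau(k+t,k)\;.
\end{equation}
It has no errors, because $z_{a,b,k,t-1}$ and $z_{a,b,k+1,t-1}$ are the tiles to the left of and above $\tau(k+t,k)$.

From now on, we fix a standard ground-state configuration $z$ and an integer $r\geq1$. The set of \emph{disagreements} of $x$ is $\Delta(x)\isdef\{v:x_v\neq z_v\}$. Two sites are \emph{$r$-adjacent} if $\norm{u-v}\leq r$, where $\norm{\cdot}$ is the maximum norm. This defines \emph{$r$-connected} sets, and the \emph{range-$r$ clusters} of a set are its maximal $r$-connected subsets. The terms \emph{lattice edge}, \emph{lattice path} and \emph{lattice component} refer to the usual nearest-neighbor graph. We say that $x$ has the \emph{range-$r$ sea-island picture} with respect to $z$ if all range-$r$ clusters of $\Delta(x)$ are finite and $\ZZ^4\setminus\Delta(x)$ has exactly one infinite lattice component. (See Remark~\ref{rem:norm} for other conventions.)

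\subsection{Gibbs states from independent errors}

For finite $\Lambda\subseteq\ZZ^4$, consider the configurations that agree with $z$ outside $\Lambda$, and define a probability measure on them by
\[
\mu_\Lambda(x)\propto\exp\big(-\beta\abs{E(x)\cap\Lambda}\big)\;.
\]
Note that errors outside $\Lambda$ are not charged.

\begin{lemma}[Independent errors]
\label{lem:independent}
\leavevmode
\begin{enumerate}[label={\textup{(\alph*)}}]
\item For every $A\subseteq\Lambda$, we have $\mu_\Lambda\big(A\subseteq E(x)\big)\leq(16\,\ee^{-\beta})^{\abs{A}}$.
\item Every weak limit point of $\mu_\Lambda$ along the boxes $\Lambda=\{-n,\dots,n\}^4$ is a Gibbs state at inverse temperature~$\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Identify $\overline{\Sigma}$ with $\ZZ/17\ZZ$, and put $\xi_v\isdef x_v-g_v(x)$ for $v\in\Lambda$. The map $x\mapsto\xi$ is a bijection onto $(\ZZ/17\ZZ)^\Lambda$, since the equations $x_v=g_v(x)+\xi_v$ can be solved uniquely in order of increasing time. The weight of $x$ has one factor $\ee^{-\beta}$ for each non-zero $\xi_v$. Hence the $\xi_v$ are independent, and each is non-zero with probability $16\,\ee^{-\beta}/(1+16\,\ee^{-\beta})$.

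(b) Changing $x$ in $V$ changes $E(x)$ only within $V^+$. So $\mu_\Lambda$ has the required conditional distribution in $V$ as soon as $V^+\subseteq\Lambda$. That distribution depends on finitely many sites, so the property passes to weak limits.
\end{proof}

\subsection{Connected sets rich in errors}
\label{sec:key}

This subsection is deterministic. Fix a configuration $x$ with finitely many disagreements, and write $\Delta=\Delta(x)$ and $E=E(x)$.

\begin{observation}[Two parents]
If $v\in\Delta\setminus E$, then one of the triples $v+N_0$ and $v+N_1$ contains at least two sites of~$\Delta$.
\end{observation}

\begin{proof}
The configuration $z$ is constant on each triple. If each contained at most one disagreement, then $x$ and $z$ would have the same two majorities, and $x_v=g_v(x)=g_v(z)=z_v$.
\end{proof}

For each $v\in\Delta\setminus E$, choose two such sites in one triple and call them the \emph{parents} of~$v$. Errors have no parents. Parents are one time step earlier than their child, and the child and its two parents are pairwise $r$-adjacent. A set $C\subseteq\Delta$ is \emph{closed} if it contains the parents of all its sites. In particular, every range-$r$ cluster of $\Delta$ is closed.

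Following Toom~\cite{Toom1980} and G\'acs~\cite{Gacs2021}, define for $v=(a,b,k,t)$
\[
L_1(v)\isdef-3a-t\;,\qquad L_2(v)\isdef-3b-t\;,\qquad L_3(v)\isdef3a+3b+2t\;.
\]
These linear forms have two properties, both symmetric in the indices:
\begin{enumerate}[label={(L\arabic*)}]
\item\label{L:sum} $L_1+L_2+L_3=0$, and $\abs{L_i(v)}\leq8\norm{v}$ for all $i$ and~$v$.
\item\label{L:parent} For each $i$, every $v\in\Delta\setminus E$ has a parent $v'$ with $L_i(v')=L_i(v)+1$.
\end{enumerate}
To see~\ref{L:parent}, note that $(L_1,L_2,L_3)$ takes the values $(1,1,-2)$, $(-2,1,1)$ and $(1,-2,1)$ on the three elements of~$N_j$. Thus each $L_i$ equals $1$ on at least one of any two of them. The \emph{span} of a triple of sites is
\[
S(v_1,v_2,v_3)\isdef L_1(v_1)+L_2(v_2)+L_3(v_3)\;.
\]

\begin{lemma}[Three-point inequality]
\label{lem:key}
Let $C\subseteq\Delta$ be closed and $r$-connected, and let $v_1,v_2,v_3\in C$, not necessarily distinct. Then there is an $r$-connected set $T\subseteq C$ that contains $v_1,v_2,v_3$ and satisfies
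\begin{equation}
\label{eq:key}
\abs{T}+S(v_1,v_2,v_3)+8r\;\leq\;(8r+1)\,\abs{T\cap E}\;.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $\abs{C}$. If $C$ is a single site, that site has no parents and is thus an error. The span is $0$ by~\ref{L:sum}, and $T=C$ gives equality. Now let $\abs{C}\geq2$.

\smallskip
\emph{Case 1 (merging): $C$ is a disjoint union of two non-empty, closed, $r$-connected sets $A$ and~$B$.}
If one of them contains $v_1,v_2,v_3$, apply the induction hypothesis to it. Otherwise we may assume, by symmetry, that $v_1\in A$ and $v_2,v_3\in B$. Choose $r$-adjacent sites $p\in A$ and $q\in B$. Apply the induction hypothesis to $(v_1,p,p)$ in $A$ and to $(q,v_2,v_3)$ in~$B$. The resulting sets $T_A$ and $T_B$ are disjoint. Their union $T$ contains $v_1,v_2,v_3$, and is $r$-connected because $p\in T_A$ and $q\in T_B$. By~\ref{L:sum},
\begin{equation}
\label{eq:merge}
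S(v_1,p,p)+S(q,v_2,v_3)=S(v_1,v_2,v_3)+L_1(q-p)\geq S(v_1,v_2,v_3)-8r\;.
\end{equation}
Adding the inequalities for $T_A$ and $T_B$ therefore gives~\eqref{eq:key}.

\smallskip
\emph{Case 2 (growth): there is no such decomposition.}
Let $w$ be a site of $C$ with the largest time. It is not a parent of any site of $C$, so every range-$r$ cluster $B$ of $C\setminus\{w\}$ is closed. The set $C\setminus B$ is $r$-connected, since it consists of $w$ and the other clusters, each of which has a site $r$-adjacent to~$w$. If $B$ contained no parent of $w$, then $C\setminus B$ would also be closed, and we would be in Case~1. Hence $w$ has parents, and every cluster contains one of them. As the two parents are $r$-adjacent, there is only one cluster. Thus $C\setminus\{w\}$ is closed and $r$-connected.

If no $v_i$ equals $w$, apply the induction hypothesis to $C\setminus\{w\}$. Otherwise, use~\ref{L:parent} to replace each $v_i$ that equals $w$ by a parent of $w$ at which $L_i$ is larger by~$1$. The induction hypothesis gives a set $T'\subseteq C\setminus\{w\}$ for the new triple. The set $T\isdef T'\cup\{w\}$ is $r$-connected and contains $v_1,v_2,v_3$. It has one more site than $T'$, while the span of the original triple is smaller than that of the new one by at least~$1$. So~\eqref{eq:key} holds for~$T$.
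\end{proof}

\subsection{From the islands to the sea}

Finite islands could still surround the origin infinitely many times. The next lemma says that, once this is excluded, the sea exists and is unique. Let $R^\pm\isdef\{(0,0,0,\pm n):n\geq0\}$ be the two halves of the time axis.

\begin{lemma}[A single sea]
\label{lem:sea}
Suppose that all range-$r$ clusters of a set $\Delta\subseteq\ZZ^4$ are finite, and that only finitely many of them meet both $R^+$ and~$R^-$. Then $\ZZ^4\setminus\Delta$ has exactly one infinite lattice component.
\end{lemma}

\begin{proof}
Let $W$ be a lattice component of $\ZZ^4\setminus\Delta$, and let $u\in W$ and $u'\notin W$. We claim that
\begin{equation}
\label{eq:separate}
\text{some cluster $C$, joined to $W$ by a lattice edge, meets every lattice path from $u$ to $u'$.}
\end{equation}
Let $\partial$ be the set of lattice edges with exactly one end in~$W$. It is the disjoint union, over the clusters $C$ of $\Delta$, of the sets $\partial_C$ of edges between $W$ and~$C$. A unit square has an even number of edges in $\partial$ and meets at most one cluster, so it has an even number of edges in each~$\partial_C$. Every closed lattice path is a sum of unit squares modulo~$2$. Hence the parity of the number of steps in $\partial_C$ is the same for all lattice paths from $u$ to~$u'$. Such a path has an odd number of steps in $\partial$, so this parity is odd for some~$C$. This proves~\eqref{eq:separate}.

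\emph{Uniqueness.} Suppose that $u$ and $u'$ lie in distinct infinite components $W$ and $W'$. Enclose the cluster $C$ of~\eqref{eq:separate} in a box. We can go from $u$ to the outside of the box within $W$, then around the box, and then to $u'$ within~$W'$. This path avoids $C$, a contradiction.

\emph{Existence.} Changing $\Delta$ at finitely many sites does not affect whether its complement has an infinite component. So we may delete the clusters that meet both half-axes, after which $0\notin\Delta$. Suppose that the component $W$ of $u=0$ is finite. Take a box containing $W$ and the finitely many clusters joined to it, and take $u'$ outside the box. Each of these clusters misses one of the half-axes, and is avoided by a path that leaves the box along that half-axis and continues to $u'$ outside the box. This contradicts~\eqref{eq:separate}.
\end{proof}

\begin{remark}[Choice of distance]
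\label{rem:norm}
The results hold whether the distance in~\cite{MT2025} is read as the $\ell^1$ or the maximum distance. For the islands, our convention is the stronger one. If diagonal steps are allowed within the sea, existence is immediate, and uniqueness is proved as above after replacing each diagonal step within $W$ or $W'$ by a lattice path in a unit hypercube. Such a piece has an even number of steps in each $\partial_C$, because the hypercube meets at most one cluster. The whole path from $u$ to $u'$ then has even parity, again a contradiction.
\end{remark}

\section{Peierls bound: combining the first two ingredients}
\label{sec:peierls}

By compactness, the measures $\mu_\Lambda$ have a weak limit point $\nu_z^{(\beta)}$ along the boxes $\{-n,\dots,n\}^4$. It is a Gibbs state by Lemma~\ref{lem:independent}(b). Write $u\leftrightarrow v$ for the event that $u$ and $v$ belong to the same range-$r$ cluster of $\Delta(x)$. In particular, $u\leftrightarrow u$ means $x_u\neq z_u$. Put
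\[
\theta\isdef2\,(2r+1)^8\,\big(16\,\ee^{-\beta}\big)^{1/(8r+1)}\;.
\]

\begin{proposition}[Exponential decay of connectivity]
\label{prop:decay}
If $\theta\leq1/2$, then for all $u,v\in\ZZ^4$,
\begin{equation}
\label{eq:decay}
\nu_z^{(\beta)}(u\leftrightarrow v)\leq2\,\theta^{\,1+\norm{u-v}/r}\;.
\end{equation}
\end{proposition}

\begin{proof}
The event $u\leftrightarrow v$ is a union of cylinder sets, hence open. It therefore suffices to prove the bound for each~$\mu_\Lambda$.

Suppose that $\Delta(x)\subseteq\Lambda$ and $u\leftrightarrow v$. By~\ref{L:sum}, $S(u,v,v)+S(v,u,u)=0$, so one of these two triples has non-negative span. Apply Lemma~\ref{lem:key} to that triple in the cluster of~$u$. We obtain an $r$-connected set $T\subseteq\Lambda$ containing $u$ and $v$, and a set $A\subseteq T$ of errors with $\abs{A}\geq\abs{T}/(8r+1)$. Since $T$ is $r$-connected, $\abs{T}\geq1+\norm{u-v}/r$.

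An $r$-connected set of $n$ sites containing $u$ is the range of a walk of $2(n-1)$ steps that starts at $u$ and goes around a spanning tree. There are at most $(2r+1)^4$ choices for each step, hence at most $(2r+1)^{8n}$ such sets $T$, and each has $2^n$ subsets~$A$. The assumption on $\theta$ implies $16\,\ee^{-\beta}<1$, so Lemma~\ref{lem:independent}(a) gives
\[
\mu_\Lambda(u\leftrightarrow v)
\leq\sum_{n\geq1+\norm{u-v}/r}(2r+1)^{8n}\,2^n\,\big(16\,\ee^{-\beta}\big)^{n/(8r+1)}
=\sum_{n\geq1+\norm{u-v}/r}\theta^n
\leq2\,\theta^{\,1+\norm{u-v}/r}\;.\qedhere
\]
\end{proof}

\section{Quasicrystalline Gibbs states}
\label{sec:main}

We first recall, with the argument of~\cite[Theorem~5.1]{MT2025}, why closeness to a tiling rules out periodicity.

\begin{observation}[Non-periodicity]
\label{obs:nonperiodic}
Let $z$ correspond to an Ammann tiling, and let $\nu$ be a probability measure with $\nu(x_v\neq z_v)<1/2$ for all~$v$. Then every period $(p_1,p_2,p_3,p_4)$ of $\nu$ has $p_3=p_4=0$.
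\end{observation}

\begin{proof}
At each site $v$, the only symbol with probability greater than $1/2$ is~$z_v$. So a period of $\nu$ is a period of~$z$. By~\eqref{eq:stacked}, the vector $(p_3+p_4,p_3)$ is then a period of the tiling, and must vanish.
\end{proof}

We now obtain the main theorem of Mi\k{e}kisz and Taati~\cite[Theorem~5.2]{MT2025}.

\begin{theorem}[Quasicrystalline Gibbs states]
\label{thm:main}
Let $\delta>0$ and $r\in\NN$. There is a $\beta_0>0$ with the following property. If $\beta\geq\beta_0$ and $z$ is any standard ground-state configuration, then there is a Gibbs state $\nu_z^{(\beta)}$ at inverse temperature $\beta$ such that
\begin{enumerate}[label={\textup{(\alph*)}}]
\item $\displaystyle\sup_{v\in\ZZ^4}\nu_z^{(\beta)}(x_v\neq z_v)<\delta$;
\item $\nu_z^{(\beta)}$-almost every $x$ has the range-$r$ sea-island picture with respect to~$z$: its disagreements with $z$ have no infinite range-$r$ cluster, and its agreements have exactly one infinite lattice component.
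\end{enumerate}
If $z$ corresponds to an Ammann tiling and $\delta\leq1/2$, then $\nu_z^{(\beta)}$ is non-periodic along the last two directions.
\end{theorem}

\begin{proof}
We may assume $\delta\leq1$ and $r\geq1$. Set
\[
\beta_0\isdef\log16+(8r+1)\log\frac{6\,(2r+1)^8}{\delta}\;.
\]
For $\beta\geq\beta_0$ we have $\theta\leq\delta/3$, so the Gibbs state of Section~\ref{sec:peierls} satisfies~\eqref{eq:decay}. Taking $u=v$ gives~(a).

For fixed $u$, the right-hand side of~\eqref{eq:decay} is summable over~$v$. Thus the cluster of each site has finite expected size, and almost surely all clusters are finite. The right-hand side is also summable over the pairs $(u,v)\in R^-\times R^+$, because $\sum_{m,n\geq0}\theta^{(m+n)/r}<\infty$. By the Borel--Cantelli lemma, almost surely only finitely many clusters meet both half-axes. Lemma~\ref{lem:sea} now gives~(b).

The last assertion follows from (a) and Observation~\ref{obs:nonperiodic}.
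\end{proof}

\section{Discussion}

The role of Toom's theorem and of its sea-island refinement is played here by Lemma~\ref{lem:key} and one union bound. It may help to say where the machinery of~\cite{Gacs2021} has gone. Undoing a whole time step breaks a cluster into arbitrarily many pieces. One must then distribute the marks over a tree of pieces, which is the task of the spanning lemma, and attach that tree to the structure already built. We remove a single site or split into two pieces, so all that remains of the spanning lemma is the identity in~\eqref{eq:merge}. Since the induction hypothesis covers all triples, there is no partial tree to maintain. Finally, the lemma applies to every closed connected set, and not only to the ancestors of one site. This is why claims (a) and (b) come from the same estimate.

The proof gives an explicit $\beta_0$, which we have not tried to optimize, and the exponential bound~\eqref{eq:decay}. The proofs of (a) and (b) use no property of $f$, and apply to any rule on $q\geq2$ symbols after replacing $17$ by $q$ and $16$ by $q-1$. They do rely on the two stacking directions and on the exact form of the energy. In particular, they do not address the questions raised in~\cite{MT2025} about non-standard ground states, a chemical potential for the blank particle, or models in three dimensions.

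\end{document}
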